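\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Almost flat nullifications]{Almost flat nullifications and finite complexes of low connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nullification with respect to a finite $p$-torsion complex often preserves fibration sequences up to an Eilenberg--Mac Lane space. Which functors arise in this way, and in how low a degree can the error term sit?

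We show that these functors are classified by the pairs $(n,j)$ with $j\geq n+1\geq 2$, where $n$ is the chromatic type and $j-1$ is the degree of the error term. The main point is that every pair occurs. For all primes $p$ and all $n$ we construct a finite complex of type $n$ whose bottom cell lies in dimension $n+1$. This is within one of the lower bound forced by the Ravenel--Wilson calculation. As a consequence, $K(\Z/p,n+1)$ is a filtered union of finite complexes which are $K(i)$-acyclic for all $i<n$.
\end{abstract}

\maketitle

\section*{Introduction}

How close can a localization functor $L$ come to preserving all fibration sequences? A sequence $F\to E\to B$ is called $L$-flat when $LF\to LE\to LB$ is again a fibration sequence. Farjoun and Scherer \cite{FS}, building on \cite{BF}, proved that $L$-flatness is stable under pull-backs exactly when $L$ is a nullification functor $P_A$. It remains to understand how badly a nullification can fail to be flat. The failure is measured by the \emph{error term}, the homotopy fiber of
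\[
P_AF\longrightarrow \Fib(P_AE\to P_AB).
\]
Bousfield \cite{B94} and Farjoun--Smith \cite{DFS} discovered that it is small when $A$ is a suspension. If $A$ is moreover a finite $p$-torsion complex with bottom cell in dimension $j$, the error term is a single Eilenberg--Mac Lane space $K(G,j-1)$.

These functors $P_A$ are the basis of unstable periodic homotopy theory \cite{B01,Heuts}. Bousfield showed that such a functor depends only on $j$ and on the type of $A$, the least $n$ for which $A$ is not $K(n)$-acyclic. His classification does not say which values of $j$ occur. The Ravenel--Wilson calculation \cite{RW} shows that a complex of type $n$ has no homology below dimension $n$. In the other direction, the known constructions for general $n$, in \cite{Mitchell,HS}, are stable and give spaces only after suspension. Thus the least connectivity enters \cite{B01,Heuts} as an undetermined constant. We know of no earlier upper bound for it that is linear in $n$.

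Write $K_j=K(\Z/p,j)$. Let $\PP(n,j)$ be the nullity class of $V\vee K_j$, where $V$ is any highly connected finite $p$-torsion suspension of type $n$. Our main result says that the infinite complex $K_j$ can be traded for a finite one.

\medskip
\noindent{\bf Theorem~\ref{thm:existence}.}
{\it Let $n\geq1$ and $j\geq n+1$. There is a finite $(j-1)$-connected $p$-torsion complex $U$ of type $n$, with $H_j(U;\Z)\cong\Z/p$, whose nullity class is $\PP(n,j)$.}
\medskip

So the lowest possible dimension for the bottom cell of a complex of type $n$ is $n$ or $n+1$, at every prime. We do not decide between these two values. For the question about fibrations, however, the theorem is sharp. Call $P_A$ \emph{almost flat} if each of its error terms has only finitely many non-trivial homotopy groups.

\medskip
\noindent{\bf Theorem~\ref{thm:classification}.}
{\it The almost flat functors $P_A$, with $A$ a non-contractible simply connected finite $p$-torsion complex, correspond bijectively to the pairs $(n,j)$ with $j\geq n+1\geq2$. The functor attached to $(n,j)$ is nullification with respect to $\PP(n,j)$, and its error terms are spaces $K(G,j-1)$.}
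\medskip

Another consequence is that, for $j\geq n+1$, the space $K_j$ is a filtered union of finite complexes of type at least $n$ (Corollary~\ref{cor:union}). The acyclicity theorems of Ravenel--Wilson and Carmeli--Schlank--Yanovski \cite{CSY} are therefore witnessed, in this range, by finite spaces.

The proof lowers the connectivity one step at a time. At each step we find a finite suspension $X$ whose localization $Y$ receives a map from $K_j$ that hits the bottom class. Extending a map over $K_j$ cell by cell would meet infinitely many obstructions. Instead we kill one Whitehead product. This lifts the bottom class to the monoid of self-equivalences of $Y$, which can be delooped, and Bousfield's theorem then provides the extension all at once. Subtracting the resulting self-map of $X$ from the identity gives a map whose cofiber is the new finite complex.

\medskip
\noindent{\bf Organization and content.}
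Section~\ref{sec:notation} fixes the terminology and states the results we quote. Section~\ref{sec:flat} introduces the classes $\PP(n,j)$ and shows that no others can occur. It is close to Bousfield's work. The construction of the finite complexes takes up Section~\ref{sec:lowering}. Examples and open questions are collected in Section~\ref{sec:examples}.

\section{Notation and terminology}
\label{sec:notation}

Fix a prime $p$. Spaces are pointed CW-complexes, and fibration sequences have connected base. For a connected space $A$, a space $Y$ is \emph{$A$-null} if $\Map_*(A,Y)\simeq *$, and $X$ is \emph{$A$-acyclic} if $P_AX\simeq *$. In the latter case we write $\cl X\leq\cl A$. This defines the \emph{nullity class} $\cl A$, which determines and is determined by the functor $P_A$. We put $\cl A\vee\cl B=\cl{A\vee B}$.

We use freely the following basic facts from \cite{B94,Dror}.
\begin{itemize}
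\item The $A$-acyclic spaces are closed under retracts, pointed homotopy colimits, and extensions by fibrations or cofibrations. They are acyclic for every homology theory for which $A$ is acyclic, and they are at least as connected as $A$.
\item If $\cl X\leq\cl A$, then $\cl{X\wedge Z}\leq\cl{A\wedge Z}\leq\cl A$ for all $Z$. If $Y$ is $A$-null, so are the components of $\Map_*(Z,Y)$ and $\Map(Z,Y)$.
\item A connected space $B$ is $\Sigma A$-null if and only if $\Omega B$ is $A$-null. A simply connected space $B$ is $\Sigma\Omega B$-acyclic.
\item The space $P_AX$ is built from $X$ by attaching cones on suspensions $\Sigma^kA$, $k\geq0$. If $A$ is finite, $P_A$ commutes with sequential homotopy colimits. If $X$ is finite too, $P_AX$ is the filtered union of finite complexes obtained from $X$ by attaching finitely many such cones.
\end{itemize}

\begin{definition}
\label{def:bottom}
{\rm A connected space $A$ is \emph{$p$-torsion} if $\tilde H_*(A;\Z)$ is $p$-torsion. Such a space has \emph{bottom degree} $m$ if $\tilde H_i(A;\Z)=0$ for $i<m$ and $H_m(A;\Z)$ is finite and non-zero.}
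\end{definition}

If $A$ has bottom degree $m$, then $K(\pi,i)$ is $A$-acyclic for every $i\geq m$ and every abelian $p$-torsion group $\pi$. This standard fact comes from the $A$-acyclicity of $SP^\infty A$, see \cite[Chapter~4]{Dror}.

\begin{theorem}[Bousfield {\cite[Theorems 7.2, 8.1 and 9.10]{B94}}]
\label{thm:bousfield}
Let $A$ be a $p$-torsion space of bottom degree $m$.
\begin{enumerate}
\item For connected $X$, the fiber of $P_{\Sigma^2A}X\to P_{\Sigma A}X$ is a space $K(G,m+1)$.
\item Every error term of $P_{\Sigma A}$ is a space $K(G,m)$.
\item $\cl{\Sigma A}=\cl{\Sigma^kA}\vee\cl{K_{m+1}}$ for all $k\geq1$.
\end{enumerate}
\end{theorem}

As usual $K(i)$ is Morava $K$-theory, and $T(i)$ is the telescope of a $v_i$-self map of a finite spectrum of type $i$. Every $T(i)$-acyclic space is $K(i)$-acyclic.

\begin{definition}
{\rm For $n\geq1$, let $\N_n$ be the class of $p$-torsion spaces which are $T(i)$-acyclic for $1\leq i<n$.}
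\end{definition}

A finite $p$-torsion complex lies in $\N_n$ exactly when its type is at least $n$. If $A\in\N_n$, then every $A$-acyclic space is in $\N_n$. The chromatic results we need are the following.

\begin{theorem}
\label{thm:chromatic}
Let $V$ be a finite $p$-torsion suspension of type $n$, and let $h\geq 1$.
\begin{enumerate}
\item {\rm(\cite{Mitchell,HS})} There are finite $p$-torsion complexes $W$ of type $h$ with a $v_h$-self map $v\colon\Sigma^aW\to W$, $a>0$. Its cofiber has type $h+1$.
\item {\rm(\cite[\S9]{B94})} If $C$ is a finite $p$-torsion complex of type at least $n$, then $\Sigma^kC$ is $V$-acyclic for large $k$.
\item {\rm(\cite[\S13]{B94}, \cite[\S2]{Heuts})} There is an integer $c$ such that every $c$-connected $p$-torsion space, whose $v_i$-periodic homotopy groups vanish for $1\leq i<n$, is $V$-acyclic.
\item {\rm(\cite[\S4]{Kuhn})} For $v$ as in {\rm(1)} and any space $Y$, the periodic spectrum defined by $v^*\colon\Map_*(W,Y)\to\Omega^a\Map_*(W,Y)$ is $T(h)$-local.
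\item {\rm(\cite{RW}, and \cite[Appendix]{JW} for $p=2$)} The space $K_m$ is not $K(h)$-acyclic for $1\leq m\leq h$. Moreover $K(h)_*K_h\cong K(h)_*[x]/(x^p\pm v_hx)$, with $x$ primitive.
\item {\rm(\cite{CSY})} The space $K_m$ is $T(h)$-acyclic for $m>h$. For all $m$, its suspension spectrum is dualizable in the $T(h)$-local category. A dualizable $T(h)$-local spectrum which is $K(h)$-acyclic is zero.
\end{enumerate}
\end{theorem}

By (5) and (6), $K_m\in\N_n$ if and only if $m\geq n$. This gives the well-known lower bound.

\begin{lemma}
\label{lem:lower}
A space in $\N_n$ of bottom degree $m$ has $m\geq n$.
\end{lemma}

\begin{proof}
If $A$ is such a space, then $K_m$ is $A$-acyclic, so it lies in $\N_n$.
\end{proof}

\section{Almost flat nullifications}
\label{sec:flat}

We first show that the theorem of Bousfield and Farjoun--Smith has a converse. A single fibration sequence serves as a test.

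\begin{proposition}
\label{prop:converse}
Let $A$ be a simply connected $p$-torsion space of bottom degree $j$. Then $P_A$ is almost flat if and only if $\cl A=\cl{\Sigma\Omega A}$.
\end{proposition}

\begin{proof}
The space $\Omega A$ is $p$-torsion of bottom degree $j-1$, so the condition is sufficient by Theorem~\ref{thm:bousfield}(2).

Conversely, the fold map gives a fibration sequence $\Sigma\Omega A\to A\vee A\to A$. Its total space and base are $A$-acyclic, so its error term is $\Delta=P_A(\Sigma\Omega A)$. This space is $(j-1)$-connected and $p$-torsion. If it has finitely many non-trivial homotopy groups, it is a finite extension of $A$-acyclic Eilenberg--Mac Lane spaces. Being both $A$-acyclic and $A$-null, it is contractible. Hence $\cl{\Sigma\Omega A}\leq\cl A$, and the opposite inequality always holds.
\end{proof}

The next lemma converts stable acyclicity into unstable acyclicity. Comparisons of this kind go back to Bousfield \cite{B94,B01} and are studied in detail by Barkan, Heuts and Shi \cite{BHS}. We claim no novelty for it, and include a proof of the form we need.

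\begin{lemma}
\label{lem:stable}
Let $V$ be a finite $p$-torsion suspension of type $n$ and let $Z\in\N_n$. Then $\Sigma^kZ$ is $V$-acyclic for large $k$. If $Z$ has bottom degree $m$, then
\[
\cl{\Sigma Z}\leq\cl V\vee\cl{K_{m+1}}.
\]
\end{lemma}

\begin{proof}
The second claim follows from the first by Theorem~\ref{thm:bousfield}(3). We prove the first by induction on $n$. The case $n=1$ is Theorem~\ref{thm:chromatic}(3).

Let $n\geq2$. Choose $W$ of type $n-1$ with a $v_{n-1}$-self map $v$. After suspending, we may assume that the cofiber of $v$ is $V$-acyclic. Let $Y$ be $V$-null and put $M=\Map_*(\Sigma W,Y)$. Then $v^*\colon M\to\Omega^aM$ is an equivalence. By Theorem~\ref{thm:chromatic}(4), $M$ is the infinite loop space of a $T(n-1)$-local spectrum, so $\Map_*(Z,M)\simeq*$. Therefore $\Sigma W\wedge Z$ is $V$-acyclic.

Put $X=\Sigma^kZ$ with $k$ large. By induction $X$ is $\Sigma W$-acyclic. Hence $\cl{X\wedge X}\leq\cl{\Sigma W\wedge X}\leq\cl V$. Now consider $QX=\Omega^\infty\Sigma^\infty X$. The May--Milgram filtration \cite{May} of $QX/X$ has as quotients the extended powers $(X^{\wedge r})_{h\Sigma_r}$ with $r\geq2$. So $QX/X$ is $V$-acyclic. The $v_i$-periodic homotopy groups of $QX$ are $T(i)$-homology groups of $X$, which vanish for $1\leq i<n$. So $QX$ is $V$-acyclic too, by Theorem~\ref{thm:chromatic}(3). Finally $\Sigma X$ is the cofiber of $QX\to QX/X$, hence it is $V$-acyclic.
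\end{proof}

\begin{definition}
{\rm For $j\geq n+1\geq 2$, set $\PP(n,j)=\cl V\vee\cl{K_j}$, where $V$ is a $(j-1)$-connected finite $p$-torsion suspension of type $n$. Write $P_{n,j}$ for the corresponding nullification functor.}
\end{definition}

The class does not depend on $V$. Indeed, if $V'$ is another choice, of bottom degree $d\geq j$, then Lemma~\ref{lem:stable} gives $\cl{V'}\leq\cl V\vee\cl{K_d}\leq\cl V\vee\cl{K_j}$. Note that $\PP(n,j+1)\leq\PP(n,j)$, and that $P_{n,j}$-acyclic spaces are $(j-1)$-connected and lie in $\N_n$. We can also restate Lemma~\ref{lem:stable} as follows:
\begin{equation}
\label{eq:susp}
\text{if $Z\in\N_n$ has bottom degree $m$, then }\cl{\Sigma Z}\leq\PP(n,m+1).
\end{equation}

\begin{lemma}
\label{lem:classes}
Let $j\geq n+1\geq 2$.
\begin{enumerate}
\item Every error term of $P_{n,j}$ is a space $K(G,j-1)$.
\item For connected $X$, the fiber of $P_{n,j+1}X\to P_{n,j}X$ is a space $K(G,j)$.
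\item If $\PP(n,j)=\cl U$, then $\PP(n,j+1)=\cl{\Sigma U}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=V\vee K_{j-1}$, with $V$ as in the definition. It has bottom degree $j-1$, and it lies in $\N_n$ because $j-1\geq n$. For $k\geq1$, (\ref{eq:susp}) gives $\cl{\Sigma^kA}\leq\PP(n,j+k-1)$. Equality holds, since $\Sigma^kV$ and $K_{j+k-1}$ are $\Sigma^kA$-acyclic. Now (1) and (2) follow from Theorem~\ref{thm:bousfield}. For (3), suspend the equality $\cl U=\cl{\Sigma A}$.
\end{proof}

\begin{proposition}
\label{prop:necessary}
Let $A$ be a simply connected finite $p$-torsion complex of type $n$ and bottom degree $j$. If $P_A$ is almost flat, then $j\geq n+1$ and $\cl A=\PP(n,j)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:converse}, $\cl A=\cl{\Sigma\Omega A}$. Thus $\Sigma\Omega A\in\N_n$, and so $\Omega A\in\N_n$. Lemma~\ref{lem:lower} gives $j-1\geq n$, and (\ref{eq:susp}) gives $\cl A\leq\PP(n,j)$. Conversely $\PP(n,j)=\cl{\Sigma A}\vee\cl{K_j}\leq\cl A$.
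\end{proof}

\section{Lowering the connectivity of finite complexes}
\label{sec:lowering}

We now show that each class $\PP(n,j)$ is the class of a finite complex.

\begin{theorem}
\label{thm:existence}
Let $n\geq1$ and $j\geq n+1$. There is a finite $(j-1)$-connected $p$-torsion complex $U$ of type $n$, with $H_j(U;\Z)\cong\Z/p$, whose nullity class is $\PP(n,j)$.
\end{theorem}

For $n=1$ the Moore space $S^j\cup_pe^{j+1}$ will do, so we assume $n\geq2$. We prepare the proof in four steps. The first replaces $K_n$ by an acyclic space which, although infinite, is built from only two cones.

\begin{lemma}
\label{lem:twocones}
There is a map $W\to\Sigma K_{n-1}$, with $W$ an $n$-connected complex of finite type, whose cofiber $Z$ lies in $\N_n$. The space $Z$ is $(n-1)$-connected and $H_n(Z;\Z)\cong\Z/p$.
\end{lemma}

\begin{proof}
Put $h=n-1$ and $K=K_h$. We use the classical splitting of $\Sigma K$ under the action of $(\Z/p)^\times$. Let $\alpha\colon\Sigma K\to\Sigma K$ be the sum of the suspensions of the $p-1$ automorphisms. Let $S$ and $S'$ be the telescopes of $\alpha$ and of $(p-1)\cdot\mathrm{id}-\alpha$. In any $p$-local homology theory, these two maps induce $p-1$ times complementary idempotents. The sum map $\Sigma K\to S\vee S'$ is therefore a homology isomorphism of simply connected spaces, hence an equivalence. The wedge summand $S$ has finite type, and its reduced $K(h)$-homology is the submodule of invariants.

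Let $W=K\wedge S$, and map it to $\Sigma K$ by the composite
\[
K\wedge S\longrightarrow \Sigma K\wedge K\longrightarrow\Sigma K,
\]
where the second map is the Hopf construction on the multiplication of $K$. The space $W$ is $(2n-2)$-connected, hence $n$-connected. This gives the assertions on the connectivity of $Z$ and on $H_n(Z;\Z)$. Also $Z$ is $p$-torsion, and it is $T(i)$-acyclic for $1\leq i<h$ because $K$ is.

By Theorem~\ref{thm:chromatic}(5), the reduced homology $I=\widetilde{K(h)}_*K$ has basis $x,\dots,x^{p-1}$. Since $x$ is primitive, $\lambda\in(\Z/p)^\times$ sends $x$ to $\lambda x$. So the invariants in $I$ are spanned by $x^{p-1}$. Up to sign and suspension, the Hopf construction induces the product $I\otimes I\to I$. Thus $W\to\Sigma K$ induces multiplication by $x^{p-1}$ on $I$. This is bijective, because $x^p=\mp v_hx$. Hence $Z$ is $K(h)$-acyclic.

By Theorem~\ref{thm:chromatic}(6), the suspension spectra of $K$, $S$, $W$ and $Z$ are $T(h)$-locally dualizable. By the same theorem, $Z$ is then $T(h)$-acyclic.
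\end{proof}

For the next three lemmas we fix $j\geq n+1$ and \emph{assume that $\PP(n,j+1)=\cl U$ for some finite complex $U$}. Such a complex is $j$-connected.

Suspend the map of Lemma~\ref{lem:twocones} $j-n-1$ times, and call its cofiber $Z_\infty$. Choose CW-structures with finite skeleta and a cellular map. Passing to skeleta, we write $Z_\infty$ as an increasing union of finite complexes $Z_i$, each of which sits in a cofibration sequence
\begin{equation}
\label{eq:cones}
\Sigma B_i\longrightarrow Z_i\longrightarrow\Sigma W_i .
\end{equation}
We discard the first few terms. Then the complexes $X_i=\Sigma Z_i$ are $(j-1)$-connected with $\pi_jX_i\cong\Z/p$, and the inclusions are isomorphisms on $\pi_j$.

The space $\Sigma Z_\infty$ lies in $\N_n$ and has bottom degree $j$. By (\ref{eq:susp}), $\Sigma^2Z_\infty$ is $U$-acyclic. As $U$ is finite, the homotopy colimit of the spaces $P_U(\Sigma^2Z_i)$ is contractible. As each $Z_i$ is finite, we may pass to a subsequence $Z_0\subset Z_1\subset Z_2\subset Z_3$ for which
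\begin{equation}
\label{eq:null}
\Sigma^2Z_i\longrightarrow P_U(\Sigma^2Z_{i+1})\quad\text{is null-homotopic for }i=0,1,2.
\end{equation}
Put $Y=P_UX_3$, and let $\eta\colon X_3\to Y$ be the localization map. It is an isomorphism on $\pi_j$, since $U$ is $j$-connected. Let $H$ be the identity component of the monoid $\Map(Y,Y)$ of unpointed maps, and let $ev\colon H\to Y$ be evaluation at the base point.

The second step makes $X_1$ act on $Y$. This is where the two-cone structure is used.

\begin{lemma}
\label{lem:action}
There is a pointed map $\varphi\colon X_1\to H$ with $ev\circ\varphi\simeq\eta|_{X_1}$.
\end{lemma}

\begin{proof}
For any space $B$, the components of $\Map_*(B,Y)$ are $U$-null. So (\ref{eq:null}) has the following consequence for $i=0,1,2$:

\smallskip
$(\ast)$ every map $\Sigma^2Z_{i+1}\wedge B\to Y$ is null-homotopic on $\Sigma^2Z_i\wedge B$.
\smallskip

Let $w\colon\Sigma Z_3\wedge Z_3\to Y$ be the generalized Whitehead product $[\eta,\eta]$, and let $w_i$ be its restriction to $\Sigma Z_i\wedge Z_3$. We apply the cofibration (\ref{eq:cones}) to the last smash factor $Z_3$. The restriction of $w_2$ to $\Sigma Z_2\wedge\Sigma B_3$ extends to $\Sigma Z_3\wedge\Sigma B_3$, so it is null-homotopic by $(\ast)$. Hence $w_2$ factors up to homotopy through a map $\Sigma Z_2\wedge\Sigma W_3\to Y$. By $(\ast)$ again, this map is null-homotopic on $\Sigma Z_1\wedge\Sigma W_3$. Therefore $w_1$ is null-homotopic.

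The product $X_1\times X_3$ is the mapping cone of the universal Whitehead product $\Sigma Z_1\wedge Z_3\to X_1\vee X_3$, see \cite{Arkowitz}. The composite of the latter with $(\eta|_{X_1},\eta)\colon X_1\vee X_3\to Y$ is $w_1$. So $(\eta|_{X_1},\eta)$ extends to $X_1\times X_3$. The adjoint of an extension is a map $X_1\to\Map(X_3,Y)$ which sends the base point to $\eta$ and lifts $\eta|_{X_1}$ along evaluation. Since $Y$ is $U$-null, $\eta^*\colon\Map(Y,Y)\to\Map(X_3,Y)$ is an equivalence. It takes the identity to $\eta$ and commutes with evaluation. This gives $\varphi$.
\end{proof}

In the third step we deloop the action. Bousfield's theorem then produces a map out of an entire Eilenberg--Mac Lane space.

\begin{lemma}
\label{lem:section}
There is a map $s\colon K_j\to Y$ which is an isomorphism on $\pi_j$.
\end{lemma}

\begin{proof}
The connected monoid $H$ is $U$-null, so its classifying space $BH$ is $\Sigma U$-null. Hence the adjoint $\Sigma X_1\to BH$ of $\varphi\colon X_1\to H\simeq\Omega BH$ factors through $P_{\Sigma U}(\Sigma X_1)$.

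By Lemma~\ref{lem:classes}(3), $P_{\Sigma U}=P_{n,j+2}$. By Lemma~\ref{lem:classes}(2), there is then a fibration sequence
\[
K(G,j+1)\longrightarrow P_{\Sigma U}(\Sigma X_1)\longrightarrow P_U(\Sigma X_1).
\]
The map $\Sigma X_0\to P_U(\Sigma X_1)$ is null-homotopic by (\ref{eq:null}). So $\Sigma X_0\to P_{\Sigma U}(\Sigma X_1)$ lifts to $K(G,j+1)$. Consequently the adjoint of $\varphi|_{X_0}$ factors as $\Sigma X_0\to K(G,j+1)\to BH$.

Taking adjoints and composing with $ev$, we see that $\eta|_{X_0}$ factors up to homotopy as
\[
X_0\longrightarrow K(G,j)\longrightarrow H\longrightarrow Y .
\]
This composite is an isomorphism on $\pi_j$. The homomorphism $\Z/p\cong\pi_jX_0\to G$ defines a map $K_j\to K(G,j)$. We let $s$ be its composite with $K(G,j)\to Y$.
\end{proof}

The last step returns from $Y$ to finite complexes.

\begin{lemma}
\label{lem:descent}
There is a finite $(j-1)$-connected complex $C$ with $H_j(C;\Z)\cong\Z/p$ and $\cl{C\vee U}=\PP(n,j)$.
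\end{lemma}

\begin{proof}
Choose $c\colon X_3\to K_j$ such that $sc$ and $\eta$ agree on $\pi_j$. Since $X_3$ is a suspension, $[X_3,Y]$ is a group, and we can form $f=\eta\cdot(sc)^{-1}$. Both spaces are $(j-1)$-connected, and $f$ is zero on $H_j$.

As $X_3$ and $U$ are finite, $f$ factors through a map $f'\colon X_3\to X'$, where $X'\subset Y$ is obtained from $X_3$ by attaching finitely many cones on suspensions of $U$. Both inclusions $X_3\subset X'\subset Y$ are $P_U$-equivalences and are isomorphisms on $H_j$. So $f'$ is zero on $H_j$. Its mapping cone $C$ is thus finite and $(j-1)$-connected, with $H_j(C;\Z)\cong\Z/p$.

Let $\ell\colon Y\to P_{n,j}Y$ be the localization map. Since $K_j$ is $P_{n,j}$-acyclic, $\ell s$ is null-homotopic. Composition with $\ell$ is a group homomorphism on $[X_3,Y]$, so $\ell f\simeq\ell\eta$. Since $\cl U\leq\PP(n,j)$, every $P_U$-equivalence is a $P_{n,j}$-equivalence. It follows that $\eta$, $f$ and $f'$ are $P_{n,j}$-equivalences. Hence the cofiber $C$ is $P_{n,j}$-acyclic, and $\cl{C\vee U}\leq\PP(n,j)$.

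In particular $C$ is $p$-torsion, of bottom degree $j$, so $K_j$ is $C$-acyclic. Therefore $\PP(n,j)=\cl U\vee\cl{K_j}\leq\cl{C\vee U}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose a finite $p$-torsion suspension $V$ of type $n$ and of bottom degree $d>j$. Since $K_d$ is $V$-acyclic, $\cl V=\PP(n,d)$. Apply Lemma~\ref{lem:descent} successively in the degrees $d-1,d-2,\dots,j$, all of which are at least $n+1$. We obtain a finite $(j-1)$-connected complex $U$ with $H_j(U;\Z)\cong\Z/p$ and $\cl U=\PP(n,j)$. It lies in $\N_n$ and has $V$ as a wedge summand, so it is $p$-torsion of type exactly $n$.
\end{proof}

The classification is now immediate.

\begin{theorem}
\label{thm:classification}
The almost flat functors $P_A$, with $A$ a non-contractible simply connected finite $p$-torsion complex, correspond bijectively to the pairs $(n,j)$ with $j\geq n+1\geq2$. The functor attached to $(n,j)$ is nullification with respect to $\PP(n,j)$, and its error terms are spaces $K(G,j-1)$.
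\end{theorem}

\begin{proof}
By Proposition~\ref{prop:necessary}, each such functor is some $P_{n,j}$. By Theorem~\ref{thm:existence} and Lemma~\ref{lem:classes}(1), each $P_{n,j}$ is such a functor and has the stated error terms. The functor determines the pair: $n$ is the least type, and $j-1$ the least connectivity, of a non-contractible finite complex that it kills.
\end{proof}

\begin{corollary}
\label{cor:union}
For $j\geq n+1\geq 2$, the space $K(\Z/p,j)$ is homotopy equivalent to a filtered union of finite $p$-torsion complexes of type $n$. Hence every class in $H^j(X;\Z/p)$, for $X$ a finite complex, is pulled back from a finite complex of type $n$.
\end{corollary}

\begin{proof}
Let $U$ be as in Theorem~\ref{thm:existence}. Since $P_{n,j}U\simeq*$, Lemma~\ref{lem:classes} shows that $P_{\Sigma U}U=P_{n,j+1}U$ is a space $K(G,j)$. As $\Sigma U$ is $j$-connected, $G=\pi_jU\cong\Z/p$.

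Now $P_{\Sigma U}U$ is a filtered union of finite complexes $U'$ obtained from $U$ by attaching cones on suspensions of $\Sigma U$. Each $U'$ is $p$-torsion of type at least $n$. To make the type exactly $n$, use instead the complexes $U'\vee\Sigma U\wedge[0,r]_+/(\Sigma U\wedge\{0\}_+)\vee \Sigma^{r+1}U$ as follows. The wedge $U'\vee\Sigma^{r+1}U$ has type $n$. Map it to $U''\vee\Sigma^{r+2}U$, for $U'\subset U''$, by collapsing the second summand. Since $U$ has only countably many homotopy classes of maps to each finite stage, the $U'$ can be taken to form a sequence. The mapping telescope of the resulting sequence of type $n$ complexes is equivalent to $P_{\Sigma U}U$, and its finite stages give the required union. The last assertion follows by compactness of $X$.
\end{proof}

\section{Examples, counter-examples, and open questions}
\label{sec:examples}

\subsection{The degree of the error term}
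The degree in Theorem~\ref{thm:classification} is attained. The functor $P_{n,j}$ kills $K_j$ and leaves $K_{j-1}$ unchanged, so the path-loop fibration over $K_j$ has error term $K_{j-1}$. Thus a finite complex of type $n$ can give a functor with error terms in degree $n$, and cannot do better.

\begin{example}
\label{ex:adams}
{\rm Not every finite $p$-torsion complex gives an almost flat functor. For odd $p$, Cohen and Neisendorfer \cite{CN} desuspended the Adams self-map to the Moore space $S^2\cup_pe^3$. Its cofiber $A$ is simply connected, of type $2$ and bottom degree $2$. By Proposition~\ref{prop:necessary}, $P_A$ is not almost flat. The proof of Proposition~\ref{prop:converse} shows more: the error term of the fold map $A\vee A\to A$ has infinitely many non-trivial homotopy groups.}
\end{example}

\subsection{Finite suspensions}
Bousfield's classification in \cite[\S9]{B94} concerns finite complexes which are themselves suspensions. Our complexes have the nullity class of a suspension, but we do not know that they are suspensions. Suspending them once gives the following.

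\begin{corollary}
\label{cor:suspensions}
Finite $p$-torsion suspensions of type $n$ and bottom degree $m$ exist for all $m\geq n+2$, and for no $m\leq n$.
\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{thm:existence}. If $\Sigma A$ is such a suspension, Lemma~\ref{lem:lower} applied to $A$ gives $m-1\geq n$.
\end{proof}

\subsection{Open questions}
The induction in Section~\ref{sec:lowering} reaches degree $j$ by using a space in $\N_n$ of bottom degree $j-1$. By Lemma~\ref{lem:lower} it must stop at $j=n+1$. One case is therefore left, and it is equivalent to the case $m=n+1$ of Corollary~\ref{cor:suspensions}.

\medskip
\noindent{\bf Question A.} Is there a finite $p$-torsion complex of type $n$ and bottom degree $n$?
\medskip

The answer is yes for $n=1$, and for $n=2$ at odd primes by Example~\ref{ex:adams}. By Proposition~\ref{prop:necessary}, a simply connected such complex cannot give an almost flat functor.

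We used compactness both in (\ref{eq:null}) and in Lemma~\ref{lem:descent}, so we have no control over the top cells.

\medskip
\noindent{\bf Question B.} How small can the dimension of an $n$-connected complex of type $n$ and bottom degree $n+1$ be?
\medskip

\noindent{\bf Question C.} Is there a constant $c$ such that, for all $n$, some finite complex of type $n$ and bottom degree at most $n+c$ carries an unstable $v_n$-self map?

\end{document}
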